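\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[margin=1.2in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Fact}{Fact}
\newtheorem{Problem}{Problem}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\let\leq=\leqslant
\let\geq=\geqslant
\newcommand{\A}{\bm{A}}
\newcommand{\B}{\bm{B}}
\newcommand{\C}{\bm{C}}
\newcommand{\D}{\bm{D}}
\newcommand{\E}{\bm{E}}
\newcommand{\M}{\bm{M}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cl}[1]{\mathsf{#1}}
\newcommand{\ModS}{\mathsf{Mod}^{\equiv}}
\newcommand{\Log}{\mathrm{Log}}
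\newcommand{\Fg}{\mathrm{Fg}}
\newcommand{\leib}{\bm{\varOmega}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Decompositions in the Leibniz hierarchy]{Decompositions in the Leibniz hierarchy:\\ equivalential and protoalgebraic logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The width of a Leibniz class $\KK$ measures how many strictly larger Leibniz classes can intersect pairwise in $\KK$. Jansana and Moraschini proved that the classes of equivalential and of protoalgebraic logics are meet-reducible, i.e.\ that their widths are at least two. We determine both widths. The class of equivalential logics has width five: it is an irredundant intersection of five explicit meet-irreducible classes, which govern all its decompositions. In contrast, a proper class of Leibniz classes intersect pairwise in the class of protoalgebraic logics. Algebraizable logics have width six, and weakly algebraizable logics have unbounded width. None of these four classes is an intersection of meet-prime ones.
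\end{abstract}

\maketitle

\section{Introduction}

A class of propositional logics is a \emph{Leibniz class} when it is closed upwards under interpretability and under non-indexed products of sets. Jansana and Moraschini \cite{JM1,JM2} introduced these classes and identified the \emph{Leibniz hierarchy} of abstract algebraic logic \cite{Cz01,Fo16} with the lattice that they form. In this lattice one can ask whether a familiar property of logics is a conjunction of weaker ones, as Garc\'ia and Taylor \cite{GT84} did for Maltsev conditions.

The main answers in \cite{JM2} are of two kinds. The classes of truth-equational and of assertional logics are meet-prime among logics with theorems. On the other hand, each of the classes $\cl{Equiv}$ and $\cl{Proto}$ of equivalential and protoalgebraic logics is the intersection of two strictly larger Leibniz classes. This leaves open how far the splitting goes, and whether it ends in meet-prime factors. The later work known to us concerns either meet-irreducible logics, as opposed to classes of logics \cite{MM24}, or prime Maltsev conditions \cite{BGMZ24,GMZ21}.

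We measure reducibility by the \emph{width} of a Leibniz class $\KK$, which is the supremum of the sizes of the families of strictly larger Leibniz classes that intersect pairwise in $\KK$. Thus $\KK$ is meet-reducible precisely when its width is at least two. Our results are the following.
\begin{enumerate}[\normalfont(i)]
\item $\cl{Equiv}$ is an irredundant intersection of five meet-irreducible classes, and every way of writing it as an intersection of a set of Leibniz classes can be read off from them. Its width is five, and that of algebraizable logics is six (Theorem \ref{thm:equiv} and Corollaries \ref{cor:equiv} and \ref{cor:alg}).
\item There is a proper class of Leibniz classes that intersect pairwise in $\cl{Proto}$. The same holds for weakly algebraizable logics (Theorem \ref{thm:proto} and Corollary \ref{cor:proto}).
\item No class between the algebraizable and the protoalgebraic logics is an intersection of meet-prime classes, however many are allowed (Theorem \ref{thm:noprime}).
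\end{enumerate}

The proof of (i) extends the method of \cite[Sec.\ 5]{JM2}, where models of different logics are moved onto a common universe by taking powers. A similar strategy is used for varieties in \cite{GMZ21}. The proof of (ii) attaches an ordinal to a failure of protoalgebraicity. That a few polarities, iterated transfinitely, can reach every ordinal was suggested by the non-existence of the free complete lattice on three generators \cite{CD59,Ha64}.

\section{Suszko models}

Notation and terminology are those of \cite{JM1,JM2}, and result numbers refer to the arXiv versions of these papers. Languages have no nullary symbols, so a \emph{constant} is a constant unary operation. The members of $\ModS(\vdash)$ are called \emph{Suszko models}. We write ${\vdash}\leq{\vdash'}$ when there is an \emph{interpretation} of $\vdash$ into $\vdash'$, i.e.\ a translation $\tau$ such that $\la\A^\tau,F\ra\in\ModS(\vdash)$ whenever $\la\A,F\ra\in\ModS(\vdash')$. The Leibniz class of all logics above $\vdash$ is $\Log(\vdash)$. The $n$-ary connectives of the non-indexed product $\bigotimes_{j}{\vdash_j}$ are the sequences $\la\varphi_j\ra_j$ of $n$-ary formulas of the factors, and this logic is induced by the non-indexed products of their Suszko models.

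We denote by $\cl{Thrms}$, $\cl{Asrt}$, and $\cl{Truth}$ the Leibniz classes of logics with theorems, assertional logics, and truth-equational logics. The algebraizable logics form the class $\cl{Alg}=\cl{Equiv}\cap\cl{Truth}$, and the weakly algebraizable ones the class $\cl{Proto}\cap\cl{Truth}$. We need the following known facts.

\begin{Proposition}\label{prop:known}
Let $\vdash$ be a logic.
\begin{enumerate}[\normalfont(i)]
\item The Suszko models of $\vdash$ are the subdirect products of its reduced models.
\item A pair $\la a,b\ra$ is in $\leib^{\A}F$ iff $p(a)\in F\Leftrightarrow p(b)\in F$ for all unary polynomials $p$. It is in the Suszko congruence of $F$ iff $\Fg_\vdash^{\A}(F,p(a))=\Fg_\vdash^{\A}(F,p(b))$ for all such $p$.
\item If $a\in\Fg_\vdash^{\A}(X)$, there is a subalgebra $\B$ of size $\leq|Fm(\vdash)|$ such that $a\in\Fg_\vdash^{\C}(X\cap C)$ whenever $\B\subseteq\C\subseteq\A$.
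\item A Suszko model of $\bigotimes_j{\vdash_j}$ with non-empty filter is isomorphic to a submatrix of some $\bigotimes_j\la\A_j,F_j\ra$ that projects onto every $A_j$, where $\la\A_j,F_j\ra\in\ModS(\vdash_j)$. For two factors, the submatrix is the whole product.
\item For a Leibniz class $\KK$, the join $\KK\vee\Log(\vdash)$ consists of the logics above ${\vdash'}\otimes{\vdash}$ for some ${\vdash'}\in\KK$.
\item $\vdash$ is protoalgebraic iff it has theorems and its Suszko models are reduced, iff $\emptyset\vdash\nabla(x,x)$ and $x,\nabla(x,y)\vdash y$ for some non-empty set $\nabla(x,y)$. It is equivalential iff it is protoalgebraic and $\ModS(\vdash)$ is closed under submatrices.
\end{enumerate}
\end{Proposition}

\begin{proof}
For (i)--(iv) see \cite[Lem.\ 2.3, Prop.\ 2.2, Lem.\ 2.1, Prop.\ 4.5]{JM1} and \cite[Prop.\ 6.1]{JM2}. For (v) and (vi) see \cite[Prop.\ 2.6, Thms.\ 3.1 and 6.6]{JM2}.
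\end{proof}

\begin{Lemma}\label{lem:tensor}
If $\mathfrak M_i\in\ModS(\vdash_i)$ for $i=1,2$, then $\mathfrak M_1\otimes\mathfrak M_2\in\ModS({\vdash_1}\otimes{\vdash_2})$.
\end{Lemma}

\begin{proof}
We have $\mathfrak M_1\otimes\mathfrak M_2\cong(\mathfrak M_1\otimes\mathbf 1)\times(\mathbf 1\otimes\mathfrak M_2)$, where $\mathbf 1$ is the trivial matrix. Forming the non-indexed product with $\mathbf 1$ preserves reduced models and subdirect products. So Proposition \ref{prop:known}(i) applies.
\end{proof}

\begin{Lemma}\label{lem:transfer}
Let $\vdash$ be induced by a matrix $\mathfrak A$, and let $\Gamma\cup\{\varphi,\psi\}$ be a set of formulas involving finitely many variables in all. If every assignment in $\mathfrak A$ that designates $\Gamma$ satisfies $\varphi\approx\psi$, then the same is true in every Suszko model of $\vdash$.
\end{Lemma}

\begin{proof}
For every formula $\chi(v,\vec z)$ in fresh variables, $\chi(\varphi,\vec z)$ and $\chi(\psi,\vec z)$ are interderivable in the presence of $\Gamma$. Now apply Proposition \ref{prop:known}(ii).
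\end{proof}

A \emph{Horn sentence} is a universally quantified implication whose conclusion and finitely many premises are equations or conditions of the form $\varphi\in F$.

\begin{Lemma}\label{lem:small}
Let $\vdash$ be induced by a matrix $\mathfrak A$ in $\lambda$ variables and in a language of size $\leq\lambda$. Let $\cl R$ be the class of matrices isomorphic to reductions of submatrices of direct powers of $\mathfrak A$.
\begin{enumerate}[\normalfont(i)]
\item Every Horn sentence valid in $\cl R$ is valid in $\ModS(\vdash)$.
\item If $|Fm(\vdash')|\leq\lambda$ and a translation $\tau$ sends $\cl R$ into $\ModS(\vdash')$, then $\tau$ is an interpretation of $\vdash'$ into $\vdash$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A reduced model of size $\leq\lambda$ is the reduction of $\la\bm{Fm}(\vdash),T\ra$ for some theory $T$. Since $T$ is an intersection of preimages of the filter of $\mathfrak A$ under homomorphisms, the model belongs to $\cl R$.

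By Proposition \ref{prop:known}(i), it suffices to verify both claims for an arbitrary reduced model $\la\M,N\ra$. Starting from at most $\lambda$ elements of $M$, form an $\omega$-chain of subalgebras of size $\leq\lambda$ in which each member contains the parameters of polynomials separating the distinct elements of its predecessor. The union is a reduced submatrix, and so lies in $\cl R$. This proves (i). It also shows that $\la\M^\tau,N\ra$ is a model of $\vdash'$ in (ii).

Suppose that $\la a,b\ra$ is in the Suszko congruence of $\la\M^\tau,N\ra$ relative to $\vdash'$. Start the chain with $a,b$. Require in addition that each member contain the subalgebras given by Proposition \ref{prop:known}(iii) for
\[
p(a)\in\Fg_{\vdash'}(N,p(b))\quad\text{and}\quad p(b)\in\Fg_{\vdash'}(N,p(a)),
\]
for all unary polynomials $p$ of $\M^\tau$ with parameters in the predecessor. The union is in $\cl R$, and $\la a,b\ra$ belongs to the Suszko congruence of its $\tau$-reduct. Hence $a=b$.
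\end{proof}

\begin{Example}\label{ex:three}
Let $\bm 3$ be the set $\{0,1,2\}$ with all finitary operations, and let $\vdash_{\bm 3}$ be induced by the reduced matrix $\la\bm 3,\{1,2\}\ra$ in countably many variables. The characteristic function $x\leftrightarrow y$ of equality is a congruence formula. If $\chi$ is the characteristic function of $\{1,2\}$, then by Lemma \ref{lem:transfer} the equation $\chi(x)\approx1$ defines the filter of each Suszko model. Thus ${\vdash_{\bm 3}}\in\cl{Alg}$.\qed
\end{Example}

\section{The width of a Leibniz class}

\begin{Definition}
Let $\KK$ be a Leibniz class.
\begin{enumerate}[\normalfont(i)]
\item A family of Leibniz classes is \emph{disjoint over $\KK$} if its members properly contain $\KK$ and any two of them intersect in $\KK$. The \emph{width} of $\KK$ is the supremum of the sizes of such families. It is \emph{unbounded} if no cardinal bounds these sizes.
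\item A Leibniz class $\MM\supseteq\KK$ is \emph{prime over $\KK$} if, for all Leibniz classes $\LL,\LL'\supseteq\KK$, the inclusion $\LL\cap\LL'\subseteq\MM$ implies $\LL\subseteq\MM$ or $\LL'\subseteq\MM$.\qed
\end{enumerate}
\end{Definition}

Every meet-prime class containing $\KK$ is prime over $\KK$, and every class prime over $\KK$ is meet-irreducible in the whole hierarchy.

\begin{Lemma}\label{lem:width}
Suppose that $\KK=\bigcap_{i\in I}\MM_i$, where $I$ is a set and each $\MM_i$ is prime over $\KK$. Then $\KK$ has width at most $|I|$. If the intersection is finite and irredundant, then the width is $|I|$, and this is the only finite irredundant representation of $\KK$ by classes prime over $\KK$.
\end{Lemma}

\begin{proof}
Each member of a family disjoint over $\KK$ fails to be included in some $\MM_i$, and no two members fail for the same $i$. This gives the upper bound. In the finite irredundant case, it is attained by the classes $\bigcap_{j\neq i}\MM_j$. Given two such representations, every factor of one includes a factor of the other, so they coincide by irredundancy.
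\end{proof}

\section{Equivalential logics}

A logic with theorems fails to be equivalential when some submatrix of a Suszko model is not reduced. We sort these failures according to the position of the one-element blocks.

\begin{Definition}
A \emph{defect} of a logic $\vdash$ is a tuple $\mathcal D=\la\A,F,\B,\theta\ra$ such that
\begin{enumerate}[\normalfont(i)]
\item $\la\A,F\ra\in\ModS(\vdash)$, $\B$ is a subalgebra of $\A$, and $H:=F\cap B$ is non-empty;
\item $\theta$ is a congruence of $\B$, other than the identity, that is compatible with $H$ and satisfies $\la\B/\theta,H/\theta\ra\in\ModS(\vdash)$.
\end{enumerate}
Put $S:=\{b\in B: b/\theta=\{b\}\}$. The defect has
\[
\begin{array}{ll}
\text{\emph{type} 1 if }H\subseteq S; & \text{\emph{type} 2 if }H\cap S\neq\emptyset\text{ and }H\nsubseteq S;\\[2pt]
\text{\emph{type} 3 if }H\cap S=\emptyset\text{ and }S\neq\emptyset;\qquad & \text{\emph{type} 4 if }S=\emptyset.
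\end{array}
\]
For $1\leq i\leq4$, let $\cl E_i$ be the class of logics with no defect of type $i$. Let also $\cl E_0:=\cl{Thrms}$.\qed
\end{Definition}

The sets associated with a defect $\mathcal D'$ are written $H'$ and $S'$, and similarly for other decorations. This section is devoted to the next result.

\begin{Theorem}\label{thm:equiv}
The classes $\cl E_0,\dots,\cl E_4$ are meet-irreducible Leibniz classes, and
\[
\cl{Equiv}=\cl E_0\cap\cl E_1\cap\cl E_2\cap\cl E_3\cap\cl E_4
\]
is an irredundant intersection. Moreover, let $\{\LL_j:j\in J\}$ be a family of Leibniz classes indexed by a non-empty set, with $\bigcap_j\LL_j\subseteq\cl E_i$. If $i\neq1$, or if every $\LL_j$ contains $\cl{Alg}$, then $\LL_j\subseteq\cl E_i$ for some $j$.
\end{Theorem}

\subsection{Defects of non-indexed products}

\begin{Lemma}\label{lem:nodefect}
A logic with theorems is equivalential if and only if it has no defect.
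\end{Lemma}

\begin{proof}
We use Proposition \ref{prop:known}(vi). Submatrices of Suszko models of an equivalential logic are reduced, so there is no defect. Conversely, in the absence of defects every submatrix $\la\B,H\ra$ of a Suszko model is reduced, as otherwise $\theta=\leib^{\B}H$ would give a defect. Hence Suszko models are reduced and closed under submatrices.
\end{proof}

\begin{Lemma}\label{lem:shrink}
Let $\mathcal D=\la\A,F,\B,\theta\ra$ be a defect of $\vdash$, and $\C$ a subalgebra of $\B$ that meets $H$. Then $\vdash$ has a defect $\mathcal D'$ such that
\[
S'\neq\emptyset\iff S\cap C\neq\emptyset\qquad\text{and}\qquad H'\cap S'\neq\emptyset\iff H\cap S\cap C\neq\emptyset.
\]
\end{Lemma}

\begin{proof}
Let $\B'\subseteq\B^\omega$ consist of the eventually constant sequences whose final value is in $C$, and let $\theta'$ be the restriction of $\theta^\omega$ to $B'$. The quotient matrix is a subdirect power of $\la\B/\theta,H/\theta\ra$, so $\mathcal D':=\la\A^\omega,F^\omega,\B',\theta'\ra$ is a defect. As $B'$ is closed under changing a single entry, $S'=B'\cap S^\omega$. Both equivalences follow.
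\end{proof}

\begin{Proposition}\label{prop:leibniz}
Each $\cl E_i$ is a Leibniz class.
\end{Proposition}

\begin{proof}
For $i=0$ this is in \cite[Thm.\ 3.13]{JM2}, so let $i\geq1$. An interpretation of $\vdash$ into $\vdash'$ turns a defect of $\vdash'$ into one of $\vdash$ of the same type. Thus $\cl E_i$ is closed upwards. By \cite[Thm.\ 2.2]{JM2}, it remains to show that if $\bigotimes_{j\in J}{\vdash_j}$ has a defect $\la\A,F,\B,\theta\ra$ of type $i$, then so does some $\vdash_j$.

Represent $\la\A,F\ra$ inside $\bigotimes_j\la\A_j,F_j\ra$ as in Proposition \ref{prop:known}(iv). Let $d_j(x,y)$ be the connective that takes its $j$-th coordinate from $y$ and all others from $x$. Let $\B_j$, $H_j$, and $\theta_j$ be the $j$-th projections of $\B$, $H$, and $\theta$, and fix $h\in H$. For all $a,b,c\in B$ we have
\begin{equation}\label{eq:patch}
\la a(j),b(j)\ra\in\theta_j\iff\la d_j(c,a),d_j(c,b)\ra\in\theta,\qquad b(j)\in F_j\iff d_j(h,b)\in H.
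\end{equation}
It follows that $H_j=F_j\cap B_j$ and that $\theta_j$ is a congruence of $\B_j$ compatible with $H_j$. Let $S_j$ be the union of its one-element blocks. Then (\ref{eq:patch}) also gives
\begin{equation}\label{eq:S}
b\in S\iff b(j)\in S_j\text{ for all }j\in J.
\end{equation}

Next, represent $\la\B/\theta,H/\theta\ra$ inside a non-indexed product of Suszko models $\la\C_j,G_j\ra$, and let $q\colon\B\to\bigotimes_j\C_j$ be the resulting map. By (\ref{eq:patch}),
\begin{align*}
q(a)(j)=q(b)(j)&\iff\la a,d_j(a,b)\ra\in\theta\iff\la a(j),b(j)\ra\in\theta_j,\\
q(b)(j)\in G_j&\iff d_j(h,b)\in H\iff b(j)\in H_j.
\end{align*}
Hence $\la\B_j/\theta_j,H_j/\theta_j\ra\cong\la\C_j,G_j\ra$. So $\mathcal D_j:=\la\A_j,F_j,\B_j,\theta_j\ra$ is a defect of $\vdash_j$ whenever $\theta_j$ is not the identity. We now use (\ref{eq:S}) in each of the four cases.

If $i=1$, then $H_j\subseteq S_j$ for all $j$, and some $\theta_j$ is not the identity. If $i=2$, then $H_j\cap S_j\neq\emptyset$ for all $j$, and $H_j\nsubseteq S_j$ for some $j$. In both cases some $\mathcal D_j$ is a defect of type $i$.

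If $i=3$, choose $s\in S$. Suppose that for every $j$ there is a formula $t_j$ with $t_j(s(j),h(j))\in H_j\cap S_j$. Then the connective $\la t_j\ra_j$ sends $\la s,h\ra$ into $H\cap S$, which is empty. So for some $j$ the subalgebra generated by $s(j)$ and $h(j)$ misses $H_j\cap S_j$. In particular $h(j)\notin S_j$, whence $\mathcal D_j$ is a defect. Lemma \ref{lem:shrink} turns it into one of type 3.

If $i=4$, the same argument yields some $j$ for which the subalgebra generated by $h(j)$ misses $S_j$. Lemma \ref{lem:shrink} then gives a defect of $\vdash_j$ of type 4.
\end{proof}

\subsection{Common upper bounds}

Let $\kappa$ be an infinite cardinal. A defect of type $i$ is \emph{$\kappa$-normal} if $F\sm B$ and $A\sm(F\cup B)$ have size $\kappa$, every block of $\theta$ has size $1$ or $\kappa$, and the numbers of blocks are as follows.
\[
\begin{array}{c|cccc}
i&\text{size 1, in }H&\text{size }\kappa\text{, in }H&\text{size 1, outside }H&\text{size }\kappa\text{, outside }H\\\hline
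1&\kappa&0&\kappa&\kappa\\
2&\kappa&\kappa&\kappa&\kappa\\
3&0&\kappa&\kappa&\kappa\\
4&0&\kappa&0&\kappa
\end{array}
\]
Once the operations are forgotten, these conditions determine $\la A,F,B,\theta\ra$ up to isomorphism.

\begin{Lemma}\label{lem:normal}
Suppose that $\vdash$ has a defect $\la\A,F,\B,\theta\ra$ of type $i$ and a Suszko model $\la\E,K\ra$ with $|K|\geq2$. Then $\vdash$ has a $\kappa$-normal defect of type $i$ for every infinite $\kappa\geq|A|+|E|$.
\end{Lemma}

\begin{proof}
We use Boolean powers \cite[Ch.\ IV]{BS81}. For a set $Y$, let $Y^*$ be the set of continuous maps from the Cantor cube $2^\kappa$ to the discrete space $Y$. If $2\leq|Y|\leq\kappa$, then $|Y^*|=\kappa$. The Boolean power of a matrix is a subdirect power, and $\B^*/\theta^*\cong(\B/\theta)^*$. So $\la\A^*,F^*,\B^*,\theta^*\ra$ is a defect.

The members of $S^*$ have one-element blocks. Any other $f\in B^*$ has a constant value outside $S$ on some non-empty clopen set. This value can be changed, within its block, on each of the $\kappa$ clopen subsets of that set. Hence $|f/\theta^*|=\kappa$.

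Note that $K\neq E$, since the Suszko congruence of $E$ is total. Therefore $|K^*|=|E^*\sm K^*|=\kappa$. Let $\bm\varDelta$ be the diagonal of $\E^*\times\E^*$, and consider the defect
\[
\la\A^*\times\E^*\times\E^*,\;F^*\times K^*\times K^*,\;\B^*\times\bm\varDelta,\;\theta^*\times\mathrm{id}\ra.
\]
The off-diagonal pairs supply $\kappa$ elements outside the subalgebra, both inside and outside the filter. The blocks are the sets $Z\times\{\la g,g\ra\}$, where $Z$ is a block of $\theta^*$ and $g\in E^*$. Such a block lies in the filter iff $Z\subseteq H^*$ and $g\in K^*$. Letting $g$ range over $K^*$ or $E^*\sm K^*$, we see that each kind of block occurs $\kappa$ times or not at all. The first three kinds in the table occur precisely when $H\cap S\neq\emptyset$, $H\nsubseteq S$, and $S\neq\emptyset$, respectively. The fourth kind always occurs.
\end{proof}

Fix $1\leq i\leq4$ and a structure $\la A,F,B,\theta\ra$ with the cardinalities of a $\kappa$-normal defect of type $i$. Let $\A$ be the set $A$ with all finitary operations that preserve $B$ and whose restrictions to $B$ preserve $\theta$. We denote by $\vdash_{i,\kappa}$ the logic induced by $\la\A,F\ra$ in $2^\kappa$ variables.

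\begin{Proposition}\label{prop:top}
The logic $\vdash_{i,\kappa}$ has the following properties.
\begin{enumerate}[\normalfont(i)]
\item If $\vdash$ has a $\kappa$-normal defect of type $i$ and $|Fm(\vdash)|\leq2^\kappa$, then ${\vdash}\leq{\vdash_{i,\kappa}}$.
\item $\vdash_{i,\kappa}$ is truth-equational and has a defect, and all its defects have type $i$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Put $\mathfrak A:=\la\A,F\ra$ and $\mathfrak B:=\la\B/\theta,H/\theta\ra$. Choose elements $1\in H$ and $0\in B\sm H$, and consider the basic operation
\[
e(x,y,z):=\begin{cases}1&\text{if }x=y,\text{ or if }\la x,y\ra\in\theta\text{ and }z\in B,\\0&\text{otherwise.}\end{cases}
\]

We first describe the class $\cl R$ of Lemma \ref{lem:small}. Every element of $B$ is a constant, and an element outside $B$ can be sent anywhere by a unary operation. So $\A$ and $\B$ are the only subalgebras of $\A$. Given $\D\subseteq\A^I$, let $I_0$ be the set of coordinates at which $\D$ projects onto $\B$. The kernel of the natural map
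\[
\D\to(\B/\theta)^{I_0}\times\A^{I\sm I_0}
\]
is compatible with $D\cap F^I$. Suppose that this map separates $a$ and $b$ at the coordinate $k$. Choose $c\in D$, with $c(k)\notin B$ in case $k\notin I_0$. Then $e(a,a,c)\in F^I$, while $e(a,b,c)(k)=0$. Hence the kernel is the Leibniz congruence. We conclude that $\cl R$ consists of subdirect products of copies of $\mathfrak A$ and $\mathfrak B$, and that these two matrices are reduced models. In particular, $\la\A,F,\B,\theta\ra$ is a defect of $\vdash_{i,\kappa}$.

(i): We may assume that the defect of $\vdash$ lives on $\la A,F,B,\theta\ra$. Its operations are then basic operations of $\A$. This gives a translation that sends $\mathfrak A$ and $\mathfrak B$, and therefore $\cl R$, into $\ModS(\vdash)$. By Lemma \ref{lem:small}(ii) it is an interpretation.

(ii): By Lemma \ref{lem:small}(i), Horn sentences valid in $\mathfrak A$ and $\mathfrak B$ hold in all Suszko models. If $\chi$ is the characteristic function of $F$, it follows that $\chi(x)\approx1$ defines the filters of the Suszko models. Thus the logic is truth-equational.

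Choose $\sigma\colon B\to B$ with $\sigma(b)\in b/\theta$ for all $b$, and $\sigma(b)\neq b$ for $b\notin S$. Let $t(x,y,z)$ be $\sigma(z)$ if $x\neq y$ and $z\in B$, and $z$ otherwise. This is a basic operation. Let $\Phi(z)$ be the condition $z\approx c$ for a fixed $c\in H\sm S$ if $i=2$, the condition $z\in F$ if $i=3$, and the condition $z\approx z$ if $i=4$. The following sentences hold in $\mathfrak A$:
\begin{enumerate}[\normalfont(a)]
\item for each $s\in S$: if $e(s,y,y)\in F$, then $y\approx s$;
\item in case $i=1$: if $x\in F$ and $e(x,y,y)\in F$, then $x\approx y$;
\item in case $i\geq2$: if $\Phi(z)$, $e(x,y,z)\in F$, and $t(x,y,z)\approx z$, then $x\approx y$.
\end{enumerate}
They also hold in $\mathfrak B$, where $e(x,y,z)$ is designated only when $x=y$.

Let $\mathcal D'$ be any defect of $\vdash_{i,\kappa}$. If $\la a,b\ra\in\theta'$ and $z\in B'$, then $e(a,b,z)$ is $\theta'$-related to $e(a,a,z)\in H'$, and so belongs to $H'$. By (a), the value of each constant $s\in S$ lies in $S'$, and it lies in $H'$ when $s\in H$. If $i=1$, then (b) gives $H'\subseteq S'$. If $i\geq2$, take distinct $\theta'$-related elements $a,b$. Each $z\in B'$ satisfying $\Phi$ equals $t(a,a,z)$ and so is related to $t(a,b,z)$, from which it differs by (c). Hence $z\notin S'$. In all cases $\mathcal D'$ has type $i$.
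\end{proof}

\subsection{The decomposition}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
By Lemma \ref{lem:nodefect} and Proposition \ref{prop:leibniz}, the $\cl E_i$ are Leibniz classes whose intersection is $\cl{Equiv}$. For $i\geq1$, the logic $\vdash_{i,\kappa}$ belongs to all of them except $\cl E_i$. An almost inconsistent logic belongs to all of them except $\cl E_0$, as its Suszko models have one element. So the intersection is irredundant.

For the last assertion, suppose that there is ${\vdash_j}\in\LL_j\sm\cl E_i$ for every $j$. If $i=0$, an almost inconsistent logic lies above every $\vdash_j$ \cite[Thm.\ 7.3]{JM1}, and hence in $\bigcap_j\LL_j\sm\cl E_0$.

Let $i\geq1$. We may assume that each $\vdash_j$ has a Suszko model with at least two designated elements. This is automatic for $i\geq2$. For $i=1$, replace $\vdash_j$ by ${\vdash_j}\otimes{\vdash_{\bm 3}}$, which is in $\LL_j$ because $\cl{Alg}\subseteq\LL_j$. By Lemma \ref{lem:tensor}, a defect $\la\A,F,\B,\theta\ra$ of type 1 of the old logic yields the defect
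\[
\la\A\otimes\bm 3,\;F\times\{1,2\},\;\B\otimes\bm 3,\;\theta\times\mathrm{id}\ra
\]
of type 1 of the new one. Now Lemma \ref{lem:normal} and Proposition \ref{prop:top} show that, for large $\kappa$, the logic $\vdash_{i,\kappa}$ lies above every $\vdash_j$. Thus it belongs to $\bigcap_j\LL_j\sm\cl E_i$.

In particular, every $\cl E_i$ is prime over $\cl{Alg}$, and hence meet-irreducible.
\end{proof}

Together with Lemma \ref{lem:width}, the theorem describes all decompositions of $\cl{Equiv}$.

\begin{Corollary}\label{cor:equiv}
The class $\cl{Equiv}$ has width five, and $\cl E_0,\dots,\cl E_4$ form its only finite irredundant representation by classes prime over it. A non-empty set of Leibniz classes containing $\cl{Equiv}$ has intersection $\cl{Equiv}$ if and only if each $\cl E_i$ includes one of its members.
\end{Corollary}

Let $\cl{Mnml}$ be the class of \emph{truth-minimal} logics, i.e.\ those with no Suszko models $\la\A,F\ra$ and $\la\A,G\ra$ such that $\emptyset\neq G\subsetneq F$. It is a meet-prime Leibniz class, and $\cl{Truth}=\cl{Mnml}\cap\cl{Thrms}$ \cite[Thms.\ 5.4, 5.8, 5.9, and the proof of Thm.\ 5.10]{JM2}.

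\begin{Corollary}\label{cor:alg}
The class $\cl{Alg}$ has width six. It is the irredundant intersection of the meet-irreducible classes $\cl{Mnml},\cl E_0,\dots,\cl E_4$.
\end{Corollary}

\begin{proof}
These six classes are prime over $\cl{Alg}$, and their intersection is $\cl{Alg}$. The logics used for irredundancy in Theorem \ref{thm:equiv} are truth-minimal. The factor $\cl{Mnml}$ is needed because some equivalential logics, such as the local consequence of the modal system $\mathbf K$, are not algebraizable. Now apply Lemma \ref{lem:width}.
\end{proof}

\begin{Remark}
In our terms, the decomposition of $\cl{Equiv}$ in \cite[Thm.\ 6.7]{JM2} rests on the difference between type 1 and the remaining types. That theorem is stated among logics with theorems. In this restricted setting the factor $\cl E_0$ drops out, and the widths of $\cl{Equiv}$ and $\cl{Alg}$ become four and five.\qed
\end{Remark}

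\section{Protoalgebraic logics}

Failures of protoalgebraicity admit no such classification, even for assertional logics. Throughout this section, $\alpha$ and $\alpha'$ are infinite limit ordinals.

\begin{Theorem}\label{thm:proto}
There are assertional non-protoalgebraic logics $\vdash_\alpha$ such that, whenever $\alpha\neq\alpha'$,
\[
(\cl{Proto}\vee\Log(\vdash_\alpha))\cap(\cl{Proto}\vee\Log(\vdash_{\alpha'}))=\cl{Proto}.
\]
\end{Theorem}

\begin{Corollary}\label{cor:proto}
For every Leibniz class $\KK\supseteq\cl{Asrt}$, the class $\cl{Proto}\cap\KK$ has unbounded width, and is not the intersection of any set of classes prime over it. This applies in particular to protoalgebraic and to weakly algebraizable logics.
\end{Corollary}

\begin{proof}
The classes $(\cl{Proto}\vee\Log(\vdash_\alpha))\cap\KK$ are disjoint over $\cl{Proto}\cap\KK$. The second assertion follows from Lemma \ref{lem:width}.
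\end{proof}

To prove the theorem, we associate a simplicial complex with each failure of protoalgebraicity. We then show that $\vdash_\alpha$ forces a certain ordinal invariant of this complex to be $\alpha$.

\subsection{The logics $\vdash_\alpha$}

Let $P:=\{u_\beta,v_\beta,w_\beta:\beta<\alpha\}$ consist of distinct points. The \emph{forbidden} subsets of $P$ are
\[
\{u_\beta,v_\beta\},\qquad\{u_\beta,w_\beta\},\qquad\text{and}\qquad\{u_\beta,v_\delta,w_\delta\}\text{ for }\delta<\beta.
\]
A \emph{face} is a finite subset of $P$ that includes no forbidden set. Let $\A_\alpha$ be the set of faces, with all finitary operations that are monotone under inclusion. The constant with value $\emptyset$ is written $0$. We define $\vdash_\alpha$ as the logic induced by $\la\A_\alpha,\{\emptyset\}\ra$ in countably many variables.

\begin{Lemma}
The logic $\vdash_\alpha$ is assertional and not protoalgebraic.
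\end{Lemma}

\begin{proof}
The constant $0$ is a theorem, and by Lemma \ref{lem:transfer} the filter of each Suszko model is $\{0\}$. If $\varphi(x,x)$ is a theorem, then $\varphi(\emptyset,X)\subseteq\varphi(X,X)=\emptyset$ for every face $X$. So no set $\nabla$ is as in Proposition \ref{prop:known}(vi).
\end{proof}

For $W\subseteq P$, $p\in P$, and $n\geq1$, the following are basic operations of $\A_\alpha$:
\begin{gather*}
r_W(X):=X\cap W,\qquad r_p:=r_{\{p\}},\qquad c_p(X):=\begin{cases}\{p\}&\text{if }X\neq\emptyset,\\\emptyset&\text{otherwise,}\end{cases}\\
f_n(X_1,\dots,X_n):=\begin{cases}\emptyset&\text{if }X_1\cup\dots\cup X_n\text{ is a face},\\\{u_0\}&\text{otherwise.}\end{cases}
\end{gather*}

\subsection{The rank of a complex}

A \emph{complex} is a family $\CC$ of finite sets closed under subsets. Put $N:=\bigcup\CC$. Two elements $a,b\in N$ are \emph{adjacent} if $\{a,b\}\in\CC$. A \emph{hole} is a triple $\la a,b,c\ra$ of pairwise adjacent elements with $\{a,b,c\}\notin\CC$. For $X\subseteq N$ we define
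\begin{align*}
X^\perp&:=\{a\in N:a\text{ is adjacent to every element of }X\},\\
X^\circ&:=\{a\in N:\text{there is no hole }\la z,x,y\ra\text{ with }z\in\{a\}^{\perp\perp}\text{ and }x\in X\}.
\end{align*}
Thus $z\in\{a\}^{\perp\perp}$ means that every element adjacent to $a$ is adjacent to $z$. Let
\[
N_0:=N,\qquad N_{\gamma+1}:=(N_\gamma^\circ)^\perp,\qquad N_\gamma:=\bigcap_{\beta<\gamma}N_\beta\ \text{ for limit }\gamma.
\]
The \emph{rank} of $\CC$ is the least $\gamma$ with $N_{\gamma+1}=N_\gamma$. It depends only on the isomorphism type of $\CC$.

\begin{Proposition}\label{prop:rank}
Let $\la\M,\{0\}\ra\in\ModS(\vdash_\alpha)$, and let $\CC$ be a complex with $N\subseteq M$ such that
\begin{enumerate}[\normalfont(C1)]
\item $N$ contains an element other than $0$, and $Z\cup\{0\}\in\CC$ for all $Z\in\CC$;
\item $t^{\M}[Z_1\times\dots\times Z_n]\in\CC$ for all $Z_1,\dots,Z_n\in\CC$ and every basic operation $t$ of $\A_\alpha$ with $t(\emptyset,\dots,\emptyset)=\emptyset$;
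\item $f_n(a_1,\dots,a_n)=0$ whenever $\{a_1,\dots,a_n\}\in\CC$.
\end{enumerate}
Then $\CC$ has rank $\alpha$.
\end{Proposition}

We split the proof into four facts. By Lemma \ref{lem:transfer}, all equations valid in $\A_\alpha$ hold in $\M$. By (C2), the set $N$ is closed under $r_W$ and $c_p$. For $W\subseteq P$, put
\[
\widehat W:=\{a\in N:r_W(a)=a\}.
\]
Note that $c_p(b)\in\widehat W$ whenever $p\in W$ and $b\in N$.

\begin{Fact}\label{fact:support}
An element $a\in N$ belongs to $\widehat W$ iff $r_p(a)=0$ for all $p\in P\sm W$. Moreover, for every $a\in N$ and $p\in P$, the element $b:=r_p(a)$ satisfies $c_p(b)=b$ and $b\in\{a\}^{\perp\perp}$.
\end{Fact}

\begin{proof}
The equivalence and the equality hold in $\A_\alpha$, and pass to $\M$ by Lemma \ref{lem:transfer}. Let $y$ be adjacent to $a$. Apply (C2) to $t(X,Y):=(X\cap\{p\})\cup(X\cap Y)$ and $Z_1=Z_2=\{0,a,y\}$. Since $t(a,0)=b$ and $t(y,y)=y$, the elements $b$ and $y$ are adjacent.
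\end{proof}

\begin{Fact}\label{fact:copy}
Let $b\in N\sm\{0\}$ and $p_1,\dots,p_n\in P$. Then $\{c_{p_1}(b),\dots,c_{p_n}(b)\}\in\CC$ if and only if $\{p_1,\dots,p_n\}$ is a face.
\end{Fact}

\begin{proof}
If it is a face, then $t(X_1,\dots,X_n):=\bigcup_kc_{p_k}(X_k)$ is a basic operation. Apply (C2) with every $Z_k$ equal to $\{0,b\}$, and evaluate $t$ at the tuples with a single entry $b$. If it is not a face, then $f_n(c_{p_1}(x),\dots,c_{p_n}(x))\vdash_\alpha x$. As $b\neq0$, the claim follows from (C3).
\end{proof}

For $\gamma\leq\alpha$, let
\[
U_\gamma:=\{u_\beta:\beta<\gamma\}\quad\text{and}\quad V_\gamma:=P\sm\{v_\beta,w_\beta:\beta<\gamma\}.
\]

\begin{Fact}\label{fact:perp}
For $\gamma\leq\alpha$ we have $(\widehat{U_\gamma})^\perp=\widehat{V_\gamma}$ and $(\widehat{V_\gamma})^\perp=\widehat{U_\gamma}$.
\end{Fact}

\begin{proof}
For faces $X$ and $Y$, put $t(X,Y):=(X\cap U_\gamma)\cup(Y\cap V_\gamma)$. This is a face. Indeed, a forbidden subset would consist of some $u_\beta$ and of points among $v_\delta,w_\delta$ for some $\delta\leq\beta$. The latter lie in $Y\cap V_\gamma$, so $\gamma\leq\delta\leq\beta$. Then $u_\beta\in Y$ as well, contrary to the fact that $Y$ is a face. If $a\in\widehat{U_\gamma}$ and $a'\in\widehat{V_\gamma}$, then $t(a,0)=a$ and $t(0,a')=a'$. Applying (C2) to $\{0,a\}$ and $\{0,a'\}$, we see that $a$ and $a'$ are adjacent.

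Conversely, let $\{W,W'\}=\{U_\gamma,V_\gamma\}$ and $a\in N\sm\widehat W$. By Fact \ref{fact:support}, $b:=r_p(a)\neq0$ for some $p\notin W$. By inspection, there is $q\in W'$ such that $\{p,q\}$ is forbidden. By Fact \ref{fact:copy}, the element $c_q(b)\in\widehat{W'}$ is not adjacent to $c_p(b)=b$. Since $b\in\{a\}^{\perp\perp}$, it is not adjacent to $a$ either.
\end{proof}

\begin{Fact}\label{fact:circ}
Let $\gamma\leq\alpha$ and $\gamma':=\min\{\gamma+1,\alpha\}$. Then $(\widehat{V_\gamma})^\circ=\widehat{U_{\gamma'}}$.
\end{Fact}

\begin{proof}
For faces $X_1,X_2,X_3$, put
\[
t(X_1,X_2,X_3):=(X_1\cap X_2\cap U_{\gamma'})\cup(X_1\cap X_3\cap V_\gamma)\cup(X_2\cap X_3).
\]
We claim that this is a face. Any two of its three parts are included in a common $X_k$. So a forbidden subset must have, in each part, a point belonging to no other part. It is therefore a triple $\{u_\beta,v_\delta,w_\delta\}$ with $u_\beta$ in the first part and $v_\delta$ or $w_\delta$ in the second. This gives $\beta\leq\gamma\leq\delta$, contrary to $\delta<\beta$.

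Let $a\in\widehat{U_{\gamma'}}$, and let $z\in\{a\}^{\perp\perp}$, $x\in\widehat{V_\gamma}$, and $y\in N$ be pairwise adjacent. By Fact \ref{fact:perp}, $z\in\widehat{U_{\gamma'}}$. Hence
\[
t(z,z,0)=z,\qquad t(x,0,x)=x,\qquad t(0,y,y)=y.
\]
Applying (C2) to $\{0,z,x\}$, $\{0,z,y\}$, and $\{0,x,y\}$, we get $\{z,x,y\}\in\CC$. Thus $a\in(\widehat{V_\gamma})^\circ$.

Conversely, let $a\in N\sm\widehat{U_{\gamma'}}$, so that $b:=r_p(a)\neq0$ for some $p\notin U_{\gamma'}$. There is a forbidden triple $\{p,q,q'\}$ with $q\in V_\gamma$. Namely, if $p=u_\beta$, then $\beta>\gamma$ and we take $q=v_\gamma$ and $q'=w_\gamma$. If $p$ is $v_\delta$ or $w_\delta$, we take $q=u_{\delta+1}$ and let $q'$ be the other one of $v_\delta,w_\delta$. The proper subsets of this triple are faces. So by Facts \ref{fact:support} and \ref{fact:copy}, $\la b,c_q(b),c_{q'}(b)\ra$ is a hole with $b\in\{a\}^{\perp\perp}$ and $c_q(b)\in\widehat{V_\gamma}$. Hence $a\notin(\widehat{V_\gamma})^\circ$.
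\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rank}]
By induction, $N_\gamma=\widehat{V_\gamma}$ for all $\gamma\leq\alpha$. The initial and limit steps follow from Fact \ref{fact:support}, and the successor step from Facts \ref{fact:circ} and \ref{fact:perp}. The last two facts also give $N_{\alpha+1}=N_\alpha$.

Choose $b\in N\sm\{0\}$ and let $\gamma<\alpha$. The element $c_{v_\gamma}(b)$ is fixed by $r_{v_\gamma}$, and it is not $0$ because $c_{v_\gamma}(x)\vdash_\alpha x$. So it lies in $N_\gamma\sm N_{\gamma+1}$.
\end{proof}

\subsection{The complex of a non-protoalgebraic logic}

\begin{proof}[Proof of Theorem \ref{thm:proto}]
Suppose that a non-protoalgebraic logic $\vdash$ belongs to both joins. Since $\vdash$ has theorems, it has a Suszko model $\la\A,F\ra$ for which $\theta:=\leib^{\A}F$ is not the identity. As the Suszko congruence of $F$ is the identity, $\theta$ fails to be compatible with some deductive filter $G\supseteq F$. Choose $\la c,d\ra\in\theta$ with $c\in G$ and $d\notin G$, and let $h\colon\la\A,G\ra\to\la\A',G'\ra$ be the reduction map. Define the complex
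\[
\CC:=\{Z\subseteq A':Z\text{ is finite and }Z\cup\{h(c)\}\subseteq h[a/\theta]\text{ for some }a\in A\}.
\]
This definition involves neither $\alpha$ nor $\alpha'$. So it suffices to prove that $\CC$ has rank $\alpha$, since by symmetry it then has rank $\alpha'$ too.

By Proposition \ref{prop:known}(v), there are a protoalgebraic logic $\vdash'$ and an interpretation $\tau$ of ${\vdash'}\otimes{\vdash_\alpha}$ into $\vdash$. By Proposition \ref{prop:known}(iv), we may assume that
\[
\la(\A')^\tau,G'\ra=\la\E\otimes\M,K\times\{0\}\ra,
\]
where $\la\E,K\ra\in\ModS(\vdash')$ and $\la\M,\{0\}\ra\in\ModS(\vdash_\alpha)$. Then $h(c)=\la k,0\ra$ for some $k\in K$.

Let $\varphi(x_1,\dots,x_n,\vec z)$ be a connective of ${\vdash'}\otimes{\vdash_\alpha}$ such that $\varphi(x,\dots,x,\vec z)$ is a theorem. Then
\begin{equation}\label{eq:detect}
\varphi(a_1,\dots,a_n,\vec b)\in G'\quad\text{for all }\{a_1,\dots,a_n\}\in\CC\text{ and }\vec b\in A'.
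\end{equation}
To see this, lift $a_1,\dots,a_n$ to a single block $a/\theta$, and lift $\vec b$ arbitrarily. The value of $\varphi$ in $\A^\tau$ at the lifted tuple is $\theta$-related to one of the form $\varphi(a,\dots,a,\vec b')\in F$. Hence it lies in $F\subseteq G$.

Let $\Delta(x,y,\vec z)$ be a set of congruence formulas with parameters for $\vdash'$, and let $\la k',m\ra\in N=\bigcup\CC$. Apply (\ref{eq:detect}) to the connectives $\la\delta,0\ra$ with $\delta\in\Delta$ and to the elements $\la k,0\ra,\la k',m\ra$. This gives $\la k,k'\ra\in\leib^{\E}K$. As $\la\E,K\ra$ is reduced, $k'=k$. Thus $N\subseteq\{k\}\times M$, and the second projection identifies $\CC$ with a complex in $M$, sending $h(c)$ to $0$.

We verify the hypotheses of Proposition \ref{prop:rank}. Condition (C1) holds because $h(d)\in N$ and $h(d)\neq h(c)$. For (C2), the connective $\la x_1,t\ra$ fixes $h(c)$ and acts as $t$ on $\{k\}\times M$. Moreover, it sends a product of sets $h[a_i/\theta]$ into a single such set, since $\theta$ is a congruence and $h$ a homomorphism. For (C3), apply (\ref{eq:detect}) to $\la\top(x_1),f_n\ra$, where $\top(x_1)$ is a theorem of $\vdash'$. Hence $\CC$ has rank $\alpha$.
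\end{proof}

\section{Intersections of meet-prime classes}

Four of the five factors in Theorem \ref{thm:equiv} are meet-prime. We close by showing that no choice of factors can make all of them so.

\begin{Theorem}\label{thm:noprime}
Some non-protoalgebraic logic belongs to every meet-prime Leibniz class that contains $\cl{Alg}$. Consequently, no Leibniz class $\KK$ with $\cl{Alg}\subseteq\KK\subseteq\cl{Proto}$ is an intersection of meet-prime Leibniz classes.
\end{Theorem}

\begin{proof}
Order $C:=\{0,1\}\times\{0,1,2\}$ by letting $\la a,b\ra\leq\la a',b'\ra$ iff $a\leq a'$ and $b=b'$. Let $\C$ be this set with all monotone finitary operations, and put $F:=\{1\}\times\{1,2\}$. Let $\vdash^*$ be induced by $\la\C,F\ra$ in countably many variables. If $\varphi(x,x)$ is a theorem, then $\varphi(\la1,1\ra,\la0,1\ra)\in F$ by monotonicity. So $\vdash^*$ is not protoalgebraic.

Let $\vdash_{\cl A}$ be the basic assertional logic. Its only connective is $\top(x)$, its Suszko models are the pointed sets with the point designated, and $\Log(\vdash_{\cl A})=\cl{Asrt}$ \cite[Prop.\ 3.10, Thm.\ 3.11]{JM2}. We claim that
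\begin{equation}\label{eq:below}
{\vdash_{\cl A}}\otimes{\vdash_{\bm 3}}\leq{\vdash^*}.
\end{equation}
Let $\bm 2$ be the set $\{0,1\}$ pointed by $1$. The operations of $\bm 2\otimes\bm 3$ are monotone, so $\C^\tau=\bm 2\otimes\bm 3$ for a translation $\tau$. Consider $\la\M,N\ra\in\ModS(\vdash^*)$. By Lemma \ref{lem:transfer}, $\M^\tau$ lies in the variety generated by $\bm 2\otimes\bm 3$. Since powers, subalgebras, and congruences of binary non-indexed products decompose \cite{Ta73}, we may assume that $\M^\tau=\M_1\otimes\M_2$, where $\M_1$ is a pointed set.

For a formula $\varphi$ of $\vdash_{\bm 3}$, put $\varphi^+:=\tau(\la\top,\varphi\ra)$. In $\la\C,F\ra$, the condition $x\in F$ implies $x^+\approx x$, and $(x\leftrightarrow y)^+\in F$ implies $x^+\approx y^+$. By Lemma \ref{lem:transfer}, $N=\{\top\}\times K$ for some $K\subseteq M_2$, and $a\leftrightarrow b\in K$ only if $a=b$. Furthermore, $\Gamma\vdash_{\bm 3}\varphi$ implies $\Gamma^+\vdash^*\varphi^+$. So $\la\M_2,K\ra$ is a reduced model of $\vdash_{\bm 3}$, and (\ref{eq:below}) follows from Lemma \ref{lem:tensor}.

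Next, consider the designated constants $o:=\la1,1\ra$ and $o':=\la1,2\ra$. Let $g(x,y)$ be $y$ if the second coordinate of $x$ is $1$, and $o$ otherwise. This operation is monotone and satisfies $g(o,y)\approx y$ and $g(o',y)\approx o$. In a Suszko model of $\vdash^*$ with only one designated element we have $o=o'$, so the model is trivial. Therefore every assertional logic above $\vdash^*$ is inconsistent, and
\[
\cl{Asrt}\cap\Log(\vdash^*)\subseteq\cl{Alg}.
\]
A meet-prime class $\MM\supseteq\cl{Alg}$ must then contain $\vdash^*$ or $\vdash_{\cl A}$. In the second case it contains ${\vdash_{\cl A}}\otimes{\vdash_{\bm 3}}$, and hence $\vdash^*$ by (\ref{eq:below}).
\end{proof}

\begin{Corollary}
The class $\cl E_1$ is meet-irreducible but not meet-prime.
\end{Corollary}

\begin{proof}
Otherwise, by Theorem \ref{thm:equiv}, $\cl{Equiv}$ would be an intersection of meet-prime classes.
\end{proof}

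Thus the assumption on $\cl{Alg}$ in Theorem \ref{thm:equiv} cannot be dropped for $i=1$. Since the hierarchy is not distributive, a meet-irreducible class containing $\KK$ is not automatically prime over $\KK$, and our arguments do not settle the first of the following questions.

\begin{Problem}
Is $\cl{Proto}$ the intersection of some set of meet-irreducible Leibniz classes? By Corollary \ref{cor:proto}, they could not all be prime over $\cl{Proto}$.
\end{Problem}

\begin{Problem}
What are the widths of the classes of order algebraizable and of parametrically truth-equational logics? Both are meet-reducible by \cite[Sec.\ 6]{JM2}.
\end{Problem}

\end{document}
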